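\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Steinberg-type counterexamples\\ for all odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every odd $k\ge 7$, we construct a planar graph of girth $k$ with no cycles of length $k+1,\ldots,k^2-k$ that has no homomorphism to $C_k$; for $k=5$, we exclude the lengths $6,\ldots,19$. This disproves every case of a conjecture of Hu and Li. For primes $k\ge7$, the range is best possible if the strong form of the Additive Basis Conjecture holds. For $k=3$, we show that Steinberg's Conjecture fails already for graphs of maximum degree five.
\end{abstract}

\section{Introduction}

Steinberg's Conjecture predicted that forbidding cycles of lengths four and five makes a planar graph $3$-colorable; see~\cite{borodin,steinberg} for its history. It stood for forty years until Cohen-Addad, Hebdige, Kr\'al', Li and Salgado~\cite{chkls} found a counterexample. We extend their theorem from $3$-colorings to homomorphisms to all odd cycles, and we also strengthen it for $3$-colorings.

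Let $k\ge3$ be odd. A \emph{$C_k$-coloring} of a graph maps its vertices to $\ZZ_k$ so that the colors of adjacent vertices differ by $\pm1$. Hu and Li~\cite{huli} asked for the least number $f(k)$ such that every planar graph of girth $k$ with no cycles of length $k+1,\ldots,f(k)$ is $C_k$-colorable. The case $k=3$ is a problem of Erd\H os. The theorem of~\cite{chkls} says that $f(3)\ge6$, and Borodin et al.~\cite{bgrs} proved that $f(3)\le7$. Hu and Li showed that $f(k)$ is finite exactly when $k$ is a prime, and that
\[p^2-\tfrac52p+\tfrac32\le f(p)\le 2p^2+O(p)\]
for primes $p\ge5$. They proposed the following counterpart of Steinberg's Conjecture. It would imply that planar graphs of girth at least $2p-2$ are $C_p$-colorable, as conjectured by Jaeger.

\begin{conjecture}[Hu and Li]
\label{conj-hl}
If $p\ge5$ is a prime, then $f(p)\le p^2-2p$.
\end{conjecture}

Conjecture~\ref{conj-hl} is false for every $p$. We prove in Theorem~\ref{thm-main} that
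\[f(5)\ge 20\qquad\text{and}\qquad f(p)\ge p^2-p+1\quad\text{for every prime }p\ge7.\]
So, the inequality $f(p)\ge p^2-p$, whose first case is the theorem of~\cite{chkls}, holds for all odd primes and is strict from $p=7$ on. In Theorem~\ref{thm-five}, we give a counterexample to Steinberg's Conjecture with maximum degree five; the graph from~\cite{chkls} has a vertex of degree more than ten.

There is a reason to expect that our bound is exact. Alon, Linial and Meshulam~\cite{alm} and Jaeger et al.~\cite{jlpt} conjectured that a bounded number of linear bases of $\ZZ_p^n$ always form an additive basis, and it is considered possible that $p$ bases suffice (see~\cite{npt}).

\begin{conjecture}[Additive Basis Conjecture, strong form]
\label{conj-abc}
Let $p$ be a prime and let $B$ be the union, with repetitions, of $p$ bases of $\ZZ_p^n$. Every vector of $\ZZ_p^n$ is the sum of a subfamily of $B$.
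\end{conjecture}

We show in Theorem~\ref{thm-upper} that Conjecture~\ref{conj-abc} implies $f(p)=p^2-p+1$ for all primes $p\ge7$. We have no unconditional proof of this equality. We also do not decide whether $f(3)$ is six or seven, or whether Steinberg's Conjecture holds for maximum degree four.

Two ingredients of our construction come from earlier work. Hu and Li obtained their lower bound by replacing each edge of a wheel-like graph of DeVos with a $p$-cycle, and we use the same strings of cycles and a similar wheel. The plan of passing through a gadget with three distant contact vertices that cannot all have the same color is from~\cite{chkls}. Replacing edges by cycles is not enough by itself. Indeed, Naserasr~\cite{naserasr}, building on work of Jafari, proved that planar graphs of odd girth at least $2p+1$ are $C_p$-colorable, so that method cannot go beyond $(2p-1)(p-1)/2$. We gain more by attaching new strings to inner vertices of old ones.

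\section{Counterexample for longer cycles}

Throughout this section, $k=2h+1\ge5$ is fixed and a coloring means a $C_k$-coloring. Set
\[M=kh,\qquad \eps=\begin{cases}0&\text{if }k=5,\\ 1&\text{if }k\ge7,\end{cases}\qquad L=M+\eps.\]
A graph is \emph{good} if each of its cycles has length $k$ or at least $M+L=k^2-k+\eps$. After three auxiliary lemmas, we build a good gadget with three contact vertices, then one with two, and finally the counterexample.

We will repeatedly use that a sum of $k$ terms $\pm1$ is divisible by $k$ only if all the terms are equal. In particular, every coloring of a $k$-cycle is an isomorphism onto $C_k$.

A \emph{string of $n$ beads} consists of $k$-cycles $B_1,\ldots,B_n$, the \emph{beads}, and vertices $z_0,\ldots,z_n$ such that $z_{i-1}$ and $z_i$ lie on $B_i$ at distance $h$. The beads are otherwise disjoint. The vertices $z_0$ and $z_n$ are the \emph{ends}. A string of $k$ beads is a \emph{rope} and a string of $k-2$ beads is a \emph{short rope}. The distance between the ends is $M$ in a rope and $M-k+1$ in a short rope.

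\begin{lemma}
\label{lm-rope}
The ends of a short rope get different colors in every coloring. A rope has vertices $m_i\in B_i$, $1\le i\le k$, with $m_1=z_0$ and $m_k=z_k$, that all get the same color whenever the two ends do. For $1\le j\le h$, the distances $d(\cdot,\cdot)$ between these vertices, indexed by their subscripts, satisfy
\begin{align*}
d(1,2j)&=j(k-2)+1, & d(2j,k)&=M-j(k-2),\\
d(1,2j+1)&=jk, & d(2j+1,k)&=M-jk,\\
d(2j,2j+1)&=2j, & d(2j,2j+2)&=k-1\quad(j<h).
\end{align*}
In addition, $d(3,4)=k-3$.
\end{lemma}

\begin{proof}
The colors of $z_{i-1}$ and $z_i$ differ by $\pm h$, and $h$ is invertible modulo $k$. A sum of $k-2$ terms $\pm1$ is never divisible by $k$, which proves the first claim.

Suppose that both ends of a rope have color $0$. Then all $k$ differences are equal, and after possibly negating the colors, $z_i$ has color $ih$ for every $i$. There is exactly one such coloring of the rope. Let $m_i$ be the vertex of $B_i$ that has color $0$ in it. The distance from $z_i$ to each of $m_i$ and $m_{i+1}$ is the distance $\delta_i$ between $0$ and $ih$ in $C_k$. Since $2h\equiv-1 \pmod k$, we have $\delta_{2j}=j$ and $\delta_{2j+1}=h-j$. All the listed values follow from
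\begin{equation}
\label{eq-dist}
d(i,i')=\delta_i+(i'-i-1)h+\delta_{i'-1}\qquad(i<i').
\end{equation}
\end{proof}

We call $m_1,\ldots,m_k$ the \emph{marks} of the rope; they may be numbered from either end. By flipping beads, we can draw a rope with all its marks on a prescribed side. Set
\[c_{2j}=j(k-2)\quad\text{and}\quad c_{2j+1}=jk,\qquad\text{so that}\quad d(i,k)=M-c_i.\]

The \emph{segment} $[i,i']$ of a rope is the sequence of its marks from $m_i$ to $m_{i'}$, and its \emph{length} is $d(i,i')$. A \emph{ring} in a plane graph $G$ is a cyclic sequence of segments of distinct ropes in $G$, each starting where the previous one ends, whose marks lie in this cyclic order on the boundary of a disc that is otherwise disjoint from $G$. Any two marks of a ring split it into two \emph{arcs}. The length of an arc is the sum of the lengths of the segments, or parts of segments, that form it.

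An arc is at least as long as each of its subarcs, by~\eqref{eq-dist} and $0\le\delta_i\le h$. Cutting an arc into pieces does not decrease the total length, by the triangle inequality. Now consider a walk along a ring from $u$ to $v$ that is composed of several arcs. Unrolling the ring onto a line, we see that one of the two arcs between $u$ and $v$ can be cut into pieces contained in distinct arcs of the walk. Hence,
\begin{itemize}
\item[($*$)] one of the two arcs between $u$ and $v$ has length at most the total length of the arcs of the walk.
\end{itemize}

A ring is \emph{taut} if every path of $G$ of length less than $L$ that joins two marks of the ring is at least as long as one of the two arcs between them. A \emph{configuration} is a good plane graph with a taut ring in which one segment, the \emph{head}, is a whole rope meeting the rest of the graph only in its ends. The other segments form the \emph{chain}. The chain may be read in either direction, and we number the marks of the head from the end where the chain finishes.

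\begin{lemma}
\label{lm-move}
Let $2\le i\le k$. Suppose that the chain of a configuration starts with an arc $A$ of length at least $c_i+\eps$. Let $\Gamma$ be obtained from the chain by removing $A$ and appending the segment $[1,i]$ of the head. If $\Gamma$ has length at least $L$, then joining the ends of $\Gamma$ by a new rope $R$ yields a configuration with head $R$ and chain $\Gamma$.
\end{lemma}

\begin{proof}
Draw $R$ inside the disc of the ring with its marks facing $\Gamma$, so that $R$ and $\Gamma$ form a ring. The arc $A'$ of the old ring complementary to $\Gamma$ consists of $[i,k]$ and $A$, so its length is at least $(M-c_i)+(c_i+\eps)=L$. Since the old ring is taut, the ends of $\Gamma$ are at distance at least $L$ in the old graph. Thus, every new cycle other than a bead has length at least $M+L$.

It remains to show that the new ring is taut. Let $P$ be a path of length less than $L$ between two of its marks. Cut $P$ at the ends of $R$ into subpaths, each lying in $R$ or in the old graph. A subpath in $R$ joins two marks of $R$ and is at least as long as the segment between them. A subpath in the old graph joins two marks of $\Gamma$ and is at least as long as an arc of the old ring between them. That arc has length less than $L$, so it does not contain $A'$, and therefore it lies in $\Gamma$. The claim now follows from~($*$).
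\end{proof}

We call the operation from Lemma~\ref{lm-move} a \emph{move}. The segments
\[[1,2],\ [2,4],\ [4,6],\ \ldots,\ [k-3,k-1],\ [k-1,k],\]
read in either direction, are \emph{units}; each has length $k-1$. We write chains as words whose letters are their segments, and $U$ stands for any unit.

Since $k-1\ge c_2+\eps$, a move can cut a unit off either end of the chain and append the unit $[1,2]$ at the other end. Such a \emph{transfer} does not decrease the length of the chain. Suppose that a chain of length at least $L$ can be cut into $n$ units and one further segment $F$. Then transfers turn it into $U^aFU^b$ for any given $a,b\ge0$ with $a+b=n$: transfer all units before $F$ to the back, then all units behind $F$ to the front, and then $b$ units to the back. We denote a sequence of transfers by $\rightsquigarrow$.

The next lemma, which says that a chain can be made arbitrarily long, is the core of the construction.

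\begin{lemma}
\label{lm-grow}
If $n\ge h+1$, then a sequence of moves turns a configuration with chain $U^n$ into one with chain $U^{n+1}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm-rope}, every chain below has length at least $n(k-1)-1\ge M+h-1\ge L$. So, only the lengths of the removed arcs need to be checked. We first remove $U^2$, whose length is $2k-2\ge c_4+\eps$, and get
\[U^{n-2}[1,4]\rightsquigarrow U[2,4]U^{n-2}.\]

Suppose that $k=5$. Remove $U[2,3]$ and append $[1,4]$; then remove $[3,4]U$ and append $[1,4]$ again. Both removed arcs have length $6=c_4$. The result is $U^{n-3}[1,4][1,4]\rightsquigarrow U^{n+1}$.

Suppose that $k\ge7$, so $n\ge4$. Let $F_j$ denote a segment $[2j,2j+1]$, which has length $2j$. Remove $U[2,3]$, of length $k+1=c_3+1$, to get $[3,4]U^{n-2}[1,3]$. Then remove $[3,4]U^2$, of length $3k-5=c_6+1$, to get
\[U^{n-4}[1,3][1,6]\rightsquigarrow U^{n-1}F_1U.\]
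Next, remove $U^2$ to get
\[U^{n-3}F_1U[1,4]\rightsquigarrow F_1U[1,4]U^{n-3}.\]
Remove $F_1U[1,3]$, of length $2k+1=c_5+1$, to get $[3,4]U^{n-3}[1,5]$. Then remove $[3,4]$ together with the next two units, and append $[1,6]$. If $n=4$, the second of these units is the part $[1,2]$ of $[1,5]$; in any case, the removed arc has length $3k-5=c_6+1$. The chain can now be cut into $n$ units and the segment $[4,5]$, so transfers turn it into $F_2U^n$.

Finally, suppose that the chain is $F_jU^n$ with $2\le j<h$. The arc $F_jU^{j+1}$ has length $(j+1)k+j-1\ge c_{2j+3}+1$. Removing it gives
\[U^{n-j-1}[1,2j+3]\rightsquigarrow F_{j+1}U^n.\]
We eventually reach $F_hU^n$, and $F_h=[k-1,k]$ is a unit.
\end{proof}

\begin{lemma}
\label{lm-three}
There is a good plane graph $G_1$ with vertices $a$, $b$ and $c$ on its outer face such that no coloring gives all three the same color. The distance from $b$ to each of $a$ and $c$ is at least $M$, and the distance between $a$ and $c$ is at least $2M$.
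\end{lemma}

\begin{proof}
Take a rope $X$ from $b$ to $a$ and a rope $Y$ from $b$ to $c$, both numbered from $b$. Draw them along a line with their marks on the upper side. Join the mark $m_2$ of $X$ to the mark $m_{k-1}$ of $Y$ by a rope $Z$ drawn above them with its marks facing down. We get a ring with head $Z$ and chain $[2,1][1,k-1]$. This chain has length $(k-1)+h(k-2)+1=M+1$, so the graph is good. A path between two marks of the ring splits, at the three vertices shared by the ropes, into subpaths that each join two marks of one segment within its rope. Hence, the ring is taut by~($*$).

The chain can be cut into $h+1$ units, so transfers turn it into $U^{h+1}$. By Lemma~\ref{lm-grow}, further moves produce a configuration with chain $U^{2h+2}$. Let $R$ be its head, let $v$ be the mark $m_2$ of $R$, and let $w$ be the mark that splits the chain into two copies of $U^{h+1}$. Every arc from $w$ to an end of $R$ has length at least $(h+1)(k-1)\ge L$. So, $w$ is at distance at least $L$ from both ends of $R$, and at distance at least $L+k-1$ from $v$. Join $v$ and $w$ by a short rope inside the disc of the ring, and let $G_1$ be the resulting graph. The new cycles other than beads have length at least $(L+k-1)+(M-k+1)=M+L$, so $G_1$ is good. The vertices $a$, $b$ and $c$ stay on the outer face.

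Suppose that $a$, $b$ and $c$ have the same color. Every rope after $X$ and $Y$ was attached to marks of earlier ropes, so all marks have this color by Lemma~\ref{lm-rope} and induction. This is impossible, because the marks $v$ and $w$ are the ends of a short rope.

To bound the distances, regard $R$ with the short rope as one piece, and each other rope added to $X\cup Y$ as one piece. The vertices at which a piece was attached are pairwise at distance at least $M$ within that piece. If a path joins two vertices of $X\cup Y$ and uses an edge outside $X\cup Y$, then it crosses the latest piece that it uses between two such vertices. So, it has at least $M$ edges outside $X\cup Y$. This gives the bounds on the distances from $b$. The pieces meet $X\cup Y$ only in marks of the first chain. Thus, a path from $a$ to $c$ that leaves $X\cup Y$ also has at least $d(2,k)+d(k-1,k)=M+1$ edges in $X\cup Y$. A path from $a$ to $c$ inside $X\cup Y$ has length at least $2M$.
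\end{proof}

\begin{lemma}
\label{lm-two}
There is a good plane graph $G_2$ with vertices $x$ and $y$ on a common face and at distance at least $M$ such that no coloring gives $x$ and $y$ the same color.
\end{lemma}

\begin{proof}
Draw a rope $X$ from $x$ on the left to $y$ on the right, with its marks $m_1,\ldots,m_k$ on the upper side. Above it, draw a cycle $C=u_1\cdots u_k$ with $u_1,\ldots,u_{k-1}$ in a row and $u_k$ on top. For $i=1,\ldots,k-1$, insert a copy $W_i$ of $G_1$ with $(a,b,c)=(m_i,u_i,m_{i+1})$. Add a rope $Y$ from $x$ to $u_k$ on the left, with its marks facing outwards. Let $s$ be the third mark of $Y$ counted from $x$; within $Y$, it is at distance $k$ from $x$ and $M-k$ from $u_k$. Call this graph $G'$. The graph $G_2$ is obtained by joining $s$ to $y$ by a short rope that passes above $C$. Both $x$ and $y$ lie on the face below $X$.

Suppose that $x$ and $y$ have the same color $\gamma$. Then all the marks of $X$ have color $\gamma$, and so does some vertex $u_i$ of $C$. Lemma~\ref{lm-three} excludes $i<k$. Hence, both ends of $Y$ have color $\gamma$, and so does $s$. This contradicts Lemma~\ref{lm-rope} for the short rope.

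A \emph{crossing} is a path in some $W_i$ from $u_i$ to $m_i$ or $m_{i+1}$, or a path in $Y$ from $u_k$ to $x$. Every crossing has length at least $M$. Consider a cycle of $G'$ that lies in none of $X$, $Y$, $C$ and the $W_i$, and split it into maximal paths lying in these subgraphs. If one of the paths joins $m_i$ to $m_{i+1}$ in $W_i$, then the cycle is longer than $2M$. Otherwise, at least two of the paths are crossings. Crossings in different subgraphs never have the same pair of ends, so the cycle is again longer than $2M$.

In $G'$, the distance between $x$ and $y$ is at least $M$. The distance between $u_k$ and $y$ is at least $M+1$, since every path between them properly contains a crossing. As $M\ge2k$, the distance between $s$ and $y$ in $G'$ is at least $\min\{k+M,\,2M-k+1\}=M+k$. So, a cycle that traverses the short rope has length at least $2M+1$, and $G_2$ is good. Finally, a path from $x$ to $y$ through the short rope has length at least $k+(M-k+1)>M$.
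\end{proof}

\begin{theorem}
\label{thm-main}
For every odd $k\ge7$, there is a planar graph of girth $k$ with no cycles of length $k+1,\ldots,k^2-k$ that is not $C_k$-colorable. There is also a planar graph of girth five with no cycles of length $6,\ldots,19$ that is not $C_5$-colorable.
\end{theorem}

\begin{proof}
Take a $k$-cycle $C$ and a vertex $r$. For each vertex $v$ of $C$, add a copy of $G_2$ with $x=r$ and $y=v$. The resulting graph is planar. A cycle other than $C$ that does not lie in a single copy traverses two copies and at least one edge of $C$, so its length is at least $2M+1$. Hence, the graph is good. In any coloring, some vertex of $C$ would have the color of $r$, contrary to Lemma~\ref{lm-two}.
\end{proof}

\section{Counterexample of maximum degree five}

We now return to $3$-colorings. Let $H_1$ consist of a path $v_1\cdots v_6$, six vertices $a$, $w_1$, $b$, $w_2$, $c$, $w_3$ joined respectively to the pairs
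\[\{v_1,v_2\},\ \{v_2,v_3\},\ \{v_3,v_4\},\ \{v_4,v_5\},\ \{v_5,v_6\},\ \{v_6,v_1\},\]
a triangle $w_1'w_2'w_3'$, and the three edges $w_iw_i'$. This graph has maximum degree four, and $a$, $b$ and $c$ have degree two. It can be drawn with $a$, $b$ and $c$ on the outer face, by placing $w_1$, $w_2$ and the triangle inside the cycle $v_1\cdots v_6w_3$. The gadget and the next lemma are due to Cohen-Addad et al.~\cite{chkls}; we include a proof for completeness.

\begin{lemma}
\label{lm-h1}
The graph $H_1$ has no $4$-cycle and no $5$-cycle, and no $3$-coloring of it is constant on $\{a,b,c\}$. The vertex $b$ is at distance three from $a$ and from $c$, and these two are at distance four.
\end{lemma}

\begin{proof}
The distances are immediate. Let $K$ be the union of the five triangles on the edges $v_iv_{i+1}$. A cycle that is not a triangle contains one or two paths outside $K$ with ends among $v_1$, $w_1$, $w_2$ and $v_6$. If there are two, the length is at least $2+3+2$. If there is one, the length is at least $4+2$, $3+3$, $4+4$ or $2+5$ when the ends are, up to symmetry, $v_1w_1$, $w_1w_2$, $v_1w_2$ or $v_1v_6$, respectively.

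If $a$, $b$ and $c$ have color $\gamma$, then the path $v_1\cdots v_6$ avoids $\gamma$ and so alternates between the other two colors. This forces $\gamma$ on $w_1$, $w_2$ and $w_3$, and leaves only two colors for the triangle $w_1'w_2'w_3'$.
\end{proof}

A \emph{link} $(x,y;w)$ consists of a triangle $wx'y'$ and the edges $xx'$ and $yy'$, where $x'$ and $y'$ are new vertices. If $x$ and $y$ have the same color in a $3$-coloring, then $w$ has that color too. We use links to spread a color without creating large degrees.

\begin{lemma}
\label{lm-h2}
There is a plane graph $H_2$ of maximum degree five, with no $4$-cycle and no $5$-cycle, that has vertices $x$ and $y$ of degree two on a common face and at distance three such that no $3$-coloring gives $x$ and $y$ the same color.
\end{lemma}

\begin{proof}
The graph $H_2$ consists of the links
\[(x,y;e),\quad (x,y;e'),\quad (e,e';t_1),\quad (e,e';t_2),\quad (t_1,t_2;s),\]
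a triangle $d_0d_1d_2$, the edge $d_0e$ and, for $i=1,2$, the links
\[(d_i,t_i;b_i),\quad (d_i,s;c_i),\quad (c_i,t_i;a_i)\]
together with a copy of $H_1$ with $(a,b,c)=(a_i,b_i,c_i)$. The vertices $e$, $t_1$, $t_2$, $c_1$ and $c_2$ have degree five, and all other degrees are smaller.

We draw the graph in the listed order and name faces by the labeled vertices on them. The first two links create faces $xy$ and $xeye'$; the former stays empty. The next two links create a face $et_1e't_2$, and the fifth creates a face $et_1st_2$. Inside it, we draw the triangle, the edge $d_0e$ and the four links at $d_1$ and $d_2$, creating faces $t_ib_id_ic_is$ for $i=1,2$. The link $(c_i,t_i;a_i)$ then creates a face $t_ib_id_ic_ia_i$, which receives the copy of $H_1$.

Suppose that $x$ and $y$ have color $\gamma$. Then so do $e$, $e'$, $t_1$, $t_2$ and $s$. Since $d_0$ is adjacent to $e$, the vertex $d_i$ has color $\gamma$ for some $i\in\{1,2\}$. Consequently, $b_i$, $c_i$ and $a_i$ have color $\gamma$, which contradicts Lemma~\ref{lm-h1}.

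To check the cycles, replace each link and each copy of $H_1$ by three edges joining its contact vertices, weighted by their distances in it. Give weight one to the four edges spanned by $D=\{d_0,d_1,d_2,e\}$. The edges of weight two are
\[ex,\ ey,\ e'x,\ e'y,\ t_ie,\ t_ie',\ st_i,\ b_id_i,\ b_it_i,\ c_id_i,\ c_is,\ a_ic_i,\ a_it_i.\]
The edges of weight three are $xy$ (twice), $ee'$ (twice), $t_1t_2$, $d_it_i$, $d_is$, $c_it_i$, $a_ib_i$ and $b_ic_i$. There are also two edges $a_ic_i$ of weight four. In particular, $x$ and $y$ are at distance three.

By Lemma~\ref{lm-h1}, a cycle of length four or five in $H_2$ would give a cycle of weight at most five other than $d_0d_1d_2$. No edge of weight at least two has both ends in $D$, so this cycle has two such edges, and its weights are $2+2$, $2+3$ or $2+2+1$. The lists contain no parallel edges of the first two kinds. The third kind does not occur either, as no vertex is joined to two vertices of $D$ by edges of weight two.
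\end{proof}

\begin{theorem}
\label{thm-five}
Some planar graph of maximum degree five contains neither a $4$-cycle nor a $5$-cycle and is not $3$-colorable.
\end{theorem}

\begin{proof}
Fix a $4$-cycle in $K_4$ and replace each of its edges by a copy of $H_2$, with $x$ and $y$ as the ends of the edge. The resulting graph is planar, and the four original vertices have degree $2+2+1=5$. A $3$-coloring of it would give a $3$-coloring of $K_4$ by Lemma~\ref{lm-h2}. Every cycle of $K_4$ contains at least two replaced edges, so a cycle that does not lie in one copy of $H_2$ has length at least six.
\end{proof}

\section{Optimality}

The following theorem is conditional. Together with Theorem~\ref{thm-main}, it shows that Conjecture~\ref{conj-abc} implies $f(5)\in\{20,21\}$ and $f(p)=p^2-p+1$ for all primes $p\ge7$. We use the base packing theorem of Edmonds~\cite{edmonds}: a finite family of vectors in a space $V$ contains $p$ disjoint bases of $V$ if, for every subspace $W$, at least $p(\dim V-\dim W)$ of the vectors lie outside $W$.

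\begin{theorem}
\label{thm-upper}
If Conjecture~\ref{conj-abc} holds for an odd prime $p$, then $f(p)\le p^2-p+1$.
\end{theorem}

\begin{proof}
Let $G$ be a plane graph in which every cycle has length $p$ or at least $g=p^2-p+2$. We show that $G$ is $C_p$-colorable by induction on its order. If a $p$-cycle has vertices on both sides, we color the two sides separately and match the colorings by an automorphism of $C_p$. So, we can assume that every $p$-cycle bounds a face. Two $p$-cycles share at most one vertex, since otherwise their union contains an even cycle of length at most $2p-2<g$.

A \emph{cell} is a $p$-cycle, or an edge contained in no $p$-cycle. Let $I$ be the incidence graph of cells and vertices, oriented from cells to vertices. We draw $I$ in the plane by placing each $p$-cycle inside its face and each other cell at its midpoint. Fix a $C_p$-coloring $\pi_B$ of each cell $B$. Let $Z$ be the space of $\ZZ_p$-circulations of $I$, and define linear forms on $Z$ by
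\[\lambda_B(z)=\sum_{v\in B}z(Bv)\,\pi_B(v).\]
It suffices to find signs $\sigma_B=\pm1$ with $\sum_B\sigma_B\lambda_B=0$. Indeed, the function $Bv\mapsto\sigma_B\pi_B(v)$ is then orthogonal to $Z$, so it has the form $\varphi(v)-\varphi(B)$, and $\varphi$ restricts to a $C_p$-coloring of $G$. If the forms $\lambda_B$ contain $p$ disjoint bases of the dual of $Z$, then Conjecture~\ref{conj-abc} gives a subfamily with sum $\frac12\sum_B\lambda_B$, and hence the signs. By Edmonds' theorem, it remains to prove that for every nonzero subspace $T\subseteq Z$, at least $p\dim T$ of the forms do not vanish on $T$.

Let $S$ be the subgraph of $I$ formed by the edges on which some member of $T$ is nonzero. It has no bridges. Let $r$ be its cycle rank, let $n_2$ be the number of cells of degree two in $S$, and let $n_3$ be the number of cells of larger degree. As $S$ has minimum degree at least two, $n_3\le2r$.

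Take a boundary walk of each of the $r+1$ faces of $S$; none of these walks repeats an edge. Replace each passage through a cell of degree two by a shortest path in that cell. Replace each passage through a cell of larger degree by the path of the $p$-cycle between the two consecutive neighbors. Each walk becomes a closed trail of $G$ that contains no $p$-cycle, so its length is at least $g$. In total, a cell of degree two contributes at most $p-1$ to these lengths, and any other cell at most $p$. Hence, $(p-1)n_2+pn_3\ge gr$. Together with $n_3\le2r$, this gives
\[n_2+n_3\ge\frac{(g-2)r}{p-1}=pr.\]

Call a cell $B$ of $S$ \emph{idle} if $\lambda_B$ vanishes on $T$. Since $\pi_B$ is injective, an idle cell has degree at least three in $S$. We claim that there are at most $2(r-\dim T)$ idle cells, and use induction on $\dim T$, the case of the zero space being trivial. Let $T'$ consist of the members of $T$ that vanish on a fixed edge of $S$, and define $S'$ and $r'$ accordingly. An idle cell in $S'$ is also idle for $T'$, so there are at most $2(r'-\dim T+1)$ such cells. Now delete the edges of $S'$ from $S$ and identify the vertices of each component of $S'$. We get a bridgeless multigraph with at least one edge and with cycle rank $r-r'$. It has at most $2(r-r'-1)$ vertices of degree at least three, and these include all the remaining idle cells. This proves the claim.

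Therefore, at least $pr-2(r-\dim T)\ge p\dim T$ of the forms do not vanish on $T$, as required.
\end{proof}

\end{document}
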